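\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}

\title{Lattice Skyrmions without Symmetry\\ and their Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charalampidis, Ioannidou and Kevrekidis computed stable skyrmions on a radial lattice, and asked for a fully three-dimensional discretization whose stable skyrmions approach the continuum ones. We construct one. The field consists of $SU(2)$ variables on a cubic lattice with trisected links, and the energy is a local, chirally invariant quartic polynomial. It obeys the Faddeev--Bogomolny bound with the continuum constant at every spacing. As the spacing tends to zero, the lattice charge becomes an integer and the least energy in every sector tends to its continuum value. For all small spacings we prove that lattice skyrmions of charge $\pm1$ exist on the infinite lattice, and that those of every charge exist on periodic lattices. They are spectrally and nonlinearly stable without symmetry restrictions, and they converge strongly, along subsequences, to minimizers of the Skyrme energy. No regularity of these minimizers is assumed.
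\end{abstract}

\section{Introduction}

A field theory with topological solitons can be put on a lattice in many ways, and agreement on smooth fields does not guarantee that the solitons survive. They may unwind between neighboring sites, or the lattice may support states with no continuum counterpart. One would like a discretization that keeps the topological energy bound, has stable solitons, and returns the continuum solitons as the spacing $h$ tends to zero.

Speight and Ward \cite{SW} showed how to keep the bound in one dimension. Ward obtained stable skyrmions on a planar lattice and raised the question of a lattice bound in higher dimensions \cite{W1}; he then treated two dimensions in \cite{W2}. Discrete-to-continuum limits for planar magnetic skyrmions are studied in \cite{BCK}. For the three-dimensional Skyrme model \cite{Sk}, Schramm and Svetitsky \cite{SS} combined an exactly integer lattice charge with a constraint on neighboring sites, and examined the resulting states by Monte Carlo methods. The scheme of \cite{SW} was applied to spherically symmetric fields in \cite{IK,CIK,ACIK}. The work closest to ours is \cite{CIK}, where two branches of radial lattice skyrmions were computed. Only a portion of one branch was seen to reach the continuum profile, and stability was tested numerically within the radial class. That paper closes by asking for axially symmetric, or even fully three-dimensional, discretizations with stable skyrmions that have the correct limit.

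In this paper we solve the fully three-dimensional problem, with proofs. The Skyrme term is written as the square of the curl of the chiral current, and is discretized as the square of the circulation of that current around a plaquette. The Faddeev--Bogomolny bound then holds exactly. No branch has to be selected, since every family of lattice ground states approaches the set of continuum ground states.

The continuum problem is posed on all fields of finite energy. Its minimizers of degree $\pm1$ were obtained by Esteban \cite{Est} and by Lin and Yang \cite{LY}. A field of finite energy may be discontinuous and its gradient need not lie in $L^4$, so sampling it on a lattice gives no direct control of a quartic term. Difficulties of this kind (the Lavrentiev phenomenon) have been met in numerical analysis by decoupling \cite{BK} and, for convex energies, by nonconforming elements \cite{Or}. Our device is to place two additional sites on each link and to adjust them until the lattice current reproduces the exact flux of the continuum field. It is a discrete version of the way small loops generate commutators in sub-Riemannian geometry. We also use Whitney's idea of integrating forms over cells \cite{Wh}, Lipschitz truncation \cite{AF}, concentration-compactness as in \cite{Li,Est}, and the stability argument of \cite{CL}.

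\section{The Lattice Skyrme Model}

Let $\Omega$ be $\R^3$ or a flat cubic torus. We identify $SU(2)$ with the unit quaternions $S^3$ and its Lie algebra with the imaginary quaternions $\R^3$, for which $pq=-p\cdot q+p\times q$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\Omega)$ and include sums over all components.

The currents $R_\mu=\partial_\mu u\,\bar u$ of a field $u:\Omega\to S^3$ satisfy $\partial_\mu R_\nu-\partial_\nu R_\mu=2R_\mu\times R_\nu$. Put $R=(R_1,R_2,R_3)$ and $W=\curl R$. In units where the Faddeev--Bogomolny constant is $12\pi^2$, the kinetic energy, the potential energy and the baryon number are
\begin{gather}
T=\|R_0\|^2+\tfrac14\sum_i\|\partial_tR_i-\partial_iR_0\|^2,\nonumber\\
E(u)=\int_\Omega\Big(\sum_i|R_i|^2+\sum_{i<j}|R_i\times R_j|^2\Big)=\|R\|^2+\tfrac14\|W\|^2,\\
B(u)=\frac1{2\pi^2}\int_\Omega R_1\cdot(R_2\times R_3)=\frac{\la R,W\ra}{12\pi^2}.\nonumber
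\end{gather}
Completing the square gives
\begin{equation}\label{bog}
E(u)=\|R\mp\tfrac12W\|^2\pm12\pi^2B(u)\ \ge\ 12\pi^2|B(u)|.
\end{equation}
Let $\F$ be the set of all $u\in H^1_{\rm loc}(\Omega;S^3)$ with $E(u)<\infty$. We use the fact that \emph{$B(u)$ is an integer for every $u\in\F$}. This is proved in \cite{EM} for $\R^3$ and in \cite[Proposition 35]{AK} for closed three-manifolds. Let $M(B)$ be the infimum of $E$ over the fields in $\F$ of degree $B$.

We call a charge $B\ne0$ \emph{bound} if $\Omega$ is a torus, or if $\Omega=\R^3$ and
\begin{equation}\label{bind}
M(B)<M(B_1)+\dots+M(B_m)
\end{equation}
whenever $B$ is a sum of $m\ge2$ nonzero integers $B_j$. This is the existence condition of \cite{Est,LY}. \emph{The charges $\pm1$ are bound.} Indeed, any such decomposition has $\sum|B_j|\ge3$, so the right side is at least $36\pi^2$. On the other hand, inverse stereographic projection has conformal factor $c=2/(1+r^2)$ and energy $3\int(c^2+c^4)=18\pi^2$.

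We now discretize. The \emph{vertices} are the points $x\in h\Z^3$; on the torus the side length is a multiple of $h$. The \emph{link} $(x,i)$ joins $x$ to $x+he_i$. Two additional points cut it into three equal \emph{bonds}. The vertices and the additional points are the \emph{sites}, seven per cell, and a lattice field $U$ assigns an element of $S^3$ to each site. On the link $(x,i)$ put $U_m=U(x+mhe_i/3)$ for $m=0,\dots,3$, and define
\begin{equation}
A_i(x)=\frac1h\sum_{m=1}^3\im(U_m\bar U_{m-1}),\qquad
G_i(x)=\Big(\frac3{h^2}\sum_{m=1}^3|U_m-U_{m-1}|^2\Big)^{1/2}.
\end{equation}
A function of the vertex $x$ is regarded as constant on the cell $C_x=x+[0,h)^3$. This applies in particular to the vertex values of $U$. Let $\tau_i$ be the shift by $he_i$, and let $\Delta_i=(\tau_i-1)/h$ and $\Delta=(\Delta_1,\Delta_2,\Delta_3)$. For cyclic $(i,j,k)$ set
\[
X_k=(\curl_hA)_k=\Delta_iA_j-\Delta_jA_i,\qquad
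(SA)_k=\tfrac18(1+\tau_i)(1+\tau_j)(1+\tau_k^{-1})A_k .
\]
Thus $X_k$ belongs to a plaquette normal to $e_k$, and $(SA)_k$ averages the current over the eight links in direction $e_k$ that touch this plaquette.

With $\omega=\dot U\bar U$ at the vertices, the lattice kinetic energy, potential energy and charge are
\begin{gather}
T_h=\frac{h^3}7\sum_{\rm sites}|\dot U|^2+\tfrac14\|\dot A-\Delta\omega\|^2,\\
E_h(U)=\|G\|^2+\tfrac14\|X\|^2=3h\sum_b|g_b-1|^2+\frac1{4h}\sum_p\Big|\sum_{b\in\partial p}\im g_b\Big|^2,\\
Q_h(U)=\frac{\la SA,X\ra}{12\pi^2}.
\end{gather}
Here $g_b=U(s')\bar U(s)$ for a bond $b$ from $s$ to $s'$, and the twelve bonds of a plaquette $p$ are oriented around it. The energy is invariant under $SU(2)\times SU(2)$ and under the symmetries of the cubic lattice.

Since $\|SA\|\le\|A\|\le\|G\|$, the argument of (\ref{bog}) carries over \emph{for every $h$}:
\begin{equation}\label{lbog}
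E_h=\big(\|G\|^2-\|SA\|^2\big)+\|SA\mp\tfrac12X\|^2\pm12\pi^2Q_h\ \ge\ 12\pi^2|Q_h|.
\end{equation}

The dynamics is that of the Lagrangian $T_h-E_h$. Orient the bonds positively, and put $P_b=1+hY_b/12$, where $Y_b$ is the value of $\curl_h^*X$ on the link containing $b$. The static Euler--Lagrange equation at the site $s$ is then
\begin{equation}\label{EL}
\sum_{b\text{ ending at }s}\im(g_bP_b)=\sum_{b\text{ starting at }s}\im(P_bg_b).
\end{equation}
Finally, we define the lattice sectors and their least energies by
\[
\Sigma_h(B)=\{U:\ E_h(U)<\infty,\ |Q_h(U)-B|<\tfrac12\},\qquad M_h(B)=\inf_{\Sigma_h(B)}E_h .
\]
A \emph{lattice skyrmion} of charge $B$ is a field at which this infimum is attained.

\section{Analytical Results}

We treat the continuum limit first, and then existence, stability and dynamics. We write $U^n\to u$ when the vertex values converge in $L^2_{\rm loc}$. Strong convergence is measured by
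\[
d(U,u)=\|\Delta U-\nabla u\|+\|A-R\|+\|X-W\|,
\]
and two lattice fields are compared by $d_h(U,V)^2=3h\sum_b|\delta_b(U-V)|^2$, where $\delta_b$ is the difference across the bond $b$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] If $h_n\to0$ and $E_{h_n}(U^n)$ is bounded, then along a subsequence $U^n\to u\in\F$ and $E(u)\le\liminf E_{h_n}(U^n)$.
\item[(ii)] For every $u\in\F$ there are lattice fields $U^h\to u$ such that, as $h\to0$, $d(U^h,u)\to0$, $E_h(U^h)\to E(u)$ and $Q_h(U^h)\to B(u)$.
\item[(iii)] For every $\Lambda>0$, $\ \sup\{\operatorname{dist}(Q_h(U),\Z):E_h(U)\le\Lambda\}\to0$ as $h\to0$.
\item[(iv)] For every integer $B$, $M_h(B)\to M(B)$. If $\Omega=\R^3$ and $B\neq0$, then $M_h(B)>12\pi^2|B|$ for all small $h$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that $E_h$ $\Gamma$-converges to $E$ on all of $\F$. By (iii), the energy barrier between different sectors tends to infinity as $h\to0$.

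\begin{theorem}\label{T2}
Let $B$ be bound; for example, $B=\pm1$ on $\R^3$, or any $B\ne0$ on the torus. There is $h_0>0$ such that the following hold for $h<h_0$.
\begin{enumerate}
\item[(i)] Lattice skyrmions of charge $B$ exist, and they solve (\ref{EL}).
\item[(ii)] If $U^n$ are lattice skyrmions of charge $B$ and $h_n\to0$, then after lattice translations a subsequence satisfies $d(U^n,u)\to0$, where $B(u)=B$ and $E(u)=M(B)$.
\item[(iii)] The spectrum of the linearization about any lattice skyrmion of charge $B$ lies on the imaginary axis.
\item[(iv)] Motions of finite energy exist for all time. For each $\varepsilon>0$ there is $\delta>0$ such that a motion starting in $\Sigma_h(B)$ with $T_h+E_h\le M_h(B)+\delta$ stays for all time within $d_h$-distance $\varepsilon$ of the set of lattice skyrmions of charge $B$.
\item[(v)] For each $\varepsilon>0$ there are $\delta,h_1>0$ such that, for all $h<h_1$, a motion starting in $\Sigma_h(B)$ with $T_h+E_h\le M(B)+\delta$ stays for all time within $d$-distance $\varepsilon$ of the set of continuum minimizers of degree $B$.
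\end{enumerate}
\end{theorem}

\paragraph{The lower bound.}
Let $l_m=|U_m-U_{m-1}|$ on the link $(x,i)$. Then $\sum l_m\le hG_i$, so $|A_i|$ and $|\Delta_iU|$ are at most $G_i$. The real part of $(U_m-U_{m-1})\bar U_{m-1}$ is $-l_m^2/2$, and $|U_{m-1}-U_0|\le\sum_{k<m}l_k$. Hence $hA_i$ differs from $(U_3-U_0)\bar U_0$ by at most $\frac12(\sum l_m)^2$, that is,
\begin{equation}\label{cur}
|A_i-\Delta_iU\,\bar U|\le\tfrac12hG_i^2 .
\end{equation}
The discrete product rule gives
\[
\Delta_i(\Delta_jU\,\bar U)-\Delta_j(\Delta_iU\,\bar U)=(\tau_i\Delta_jU)\Delta_i\bar U-(\tau_j\Delta_iU)\Delta_j\bar U .
\]
Together with (\ref{cur}) this yields, with $C$ independent of $h$,
\begin{equation}\label{L1}
\|X\|_{L^1}\le C\|G\|^2 .
\end{equation}

\begin{lemma}\label{comp}
Let $h_n\to0$ and $E_{h_n}(U^n)\le\Lambda$. Along a subsequence $U^n\to u\in\F$, and $(\Delta U^n,A^n,X^n)$ converges weakly in $L^2$ to $(\nabla u,R,W)$. The energy in any open set is lower semicontinuous. If also $\limsup E_{h_n}(U^n)\le E(u)$, then $d(U^n,u)\to0$, the energy densities converge in $L^1$, and $Q_{h_n}(U^n)\to B(u)$.
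\end{lemma}

\begin{proof}
We have $\|U^n(\cdot+z)-U^n\|\le C(|z|+h_n)\sqrt\Lambda$. By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2_{\rm loc}$ to some $u$ with $|u|=1$, and $\Delta U^n\rightharpoonup\nabla u$. The right side of (\ref{cur}) tends to zero in $L^1$, and $A^n$ is bounded in $L^2$. Hence $A^n\rightharpoonup R$, and consequently $X^n\rightharpoonup W$. Semicontinuity follows from $|A^n_i|\le G^n_i$.

Under the last hypothesis, $\|G^n\|\to\|R\|=\|\nabla u\|$ and $\|X^n\|\to\|W\|$. All three weak limits are therefore strong, and $(G_i^n)^2-|A^n_i|^2\to0$ in $L^1$. Since $S$ averages shifts of length at most $2h_n$, also $SA^n\to R$ strongly.
\end{proof}

This proves Theorem \ref{T1}(i).

\paragraph{Approximation of an arbitrary field.}
The next lemma shows that the two additional sites can give a link any moderate current, at a controlled cost. One additional site $V$ would not be enough, because $|\im V+\im(g\bar V)|=|\im((g-1)\bar V)|\le|g-1|$.

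\begin{lemma}\label{link}
Let $g\in S^3$, $\alpha\in\R^3$ and $L>0$ satisfy $|\alpha|\le1$, $|g-1|\le L$ and $|\alpha-\im g|\le L^2$. Then there are $V_1,V_2\in S^3$ with $|V_m-1|\le12L$ and
\begin{equation}\label{V}
\im V_1+\im(V_2\bar V_1)+\im(g\bar V_2)=\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Put $D=V_2-1$ and $p=\alpha-\im(g\bar V_2)$. Equation (\ref{V}) reads $\im(D\bar V_1)=p$. If $D\ne0$ and $|p|\le|D|$, it is solved by the unit quaternion
\[
\bar V_1=D^{-1}q,\qquad q=\sqrt{|D|^2-|p|^2}+p,
\]
and then $|V_1-1|=|q-D|/|D|$. If $L>1/4$, take $V_2=-1$. Then $|p|\le2=|D|$, and $|V_m-1|\le2\le12L$.

Now let $L\le1/4$, and put $\rho=4L$. Write $g=g_0+w$ with $w=\im g$, and let $r=\alpha-w$. Choose $v\in\R^3$ orthogonal to both $w$ and $r$, with $|v|^2=\rho^2-\rho^4/4$. Take $V_2=1-\rho^2/2+v$, so that $|V_2|=1$ and $|D|=\rho$. Multiplying out gives
\[
p=g_0v+e,\qquad e=r+\tfrac12\rho^2w+w\times v .
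\]
The vector $e$ is orthogonal to $v$, and $|e|\le L^2+\frac12\rho^2L+\rho L\le\frac12\rho^2$. Since $1-L^2\le g_0^2\le1$, it follows that
\[
0\le\rho^2-|p|^2\le\tfrac14\rho^4+L^2\rho^2\le\rho^4 .
\]
Therefore $|q-D|\le\rho^2+\frac12\rho^2+|g_0-1||v|+|e|\le3\rho^2$, and $|V_1-1|\le3\rho=12L$.
\end{proof}

The continuum current along a link may violate the condition $|\alpha|\le1$. We repair this by subtracting a gradient, which leaves the curl unchanged.

\begin{lemma}\label{trunc}
Let $a=a^h$ be $\R^3$-valued functions on the links. Suppose that $a$ converges in $L^2$ and that $\curl_ha$ is bounded in $L^2$ as $h\to0$. Then for small $h$ there is $a'$ such that $\curl_ha'=\curl_ha$, $|a'_i|\le1/h$ on every link, and $a'=a$ except on $o(1/h)$ links.
\end{lemma}

\begin{proof}
The symbol of $\Delta$ is $\kappa_j(k)=(e^{ik_jh}-1)/h$, and $|\kappa|\ge2|k|/\pi$ on the Brillouin zone. Split $a=\beta+\gamma$, where $\hat\gamma$ is the orthogonal projection of $\hat a$ onto $\kappa$. On the torus the zero mode, which is bounded, is assigned to $\beta$. Then $\gamma=\Delta\varphi$ for a function $\varphi$ on the vertices, and $|\hat\beta|=|\widehat{\curl_ha}|/|\kappa|$ for $k\ne0$. The integral of $|k|^{-2}$ over the zone, or the corresponding sum, is $O(1/h)$. So Cauchy--Schwarz gives $\sup|\beta|\le Ch^{-1/2}$.

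Let $\gamma^*(x)$ be the supremum of the averages of $|\gamma|$ over lattice cubes centered at $x$. The maximal function inequality behind Lipschitz truncation \cite{AF}, applied to the trilinear interpolant of $\varphi$, gives
\[
|\varphi(x)-\varphi(y)|\le C_0|x-y|\,(\gamma^*(x)+\gamma^*(y)).
\]
Put $c=1/(8C_0)$ and $Z=\{x:\gamma^*(x)>c/h\}$. Extending each component of $\varphi$ from the complement of $Z$, we obtain a function $\psi$ that equals $\varphi$ off $Z$ and has Lipschitz constant at most $1/(2h)$. Set $a'=\beta+\Delta\psi$. It has the required curl and size, and it equals $a$ on the links that do not touch $Z$.

For small $h$, wherever $|\gamma|>c/2h$ we have $|a|>c/4h$ and $|\gamma|\le2|a|$. The weak type $(1,1)$ estimate therefore gives
\[
h^3\,\#Z\le Ch\int_{|\gamma|>c/2h}|\gamma|\le Ch^2\int_{|a|>c/4h}|a|^2=o(h^2),
\]
where the last step uses the convergence of $a$ in $L^2$.
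\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
\emph{Step 1: placing the lattice.} Let $u\in\F$. For almost every $y\in[0,h)^3$, the translate $u(\cdot+y)$ is absolutely continuous on all lattice lines, and its current obeys Stokes' formula on all plaquettes. Both facts follow by mollification and Fubini's theorem. For this translate consider
\begin{multline*}
\mathcal E(y)=\sum_x\int_{C_x}\Big(|u(x)-u(z)|^2+\sum_i\avg_{(x,i)}|R_i-R_i(z)|^2\\
+\sum_k\avg_{p(x,k)}|W_k-W_k(z)|^2\Big)\,dz,
\end{multline*}
where the averages are over the link $(x,i)$ and over the plaquette $p(x,k)$ at $x$ normal to $e_k$. By Fubini's theorem, the mean of $\mathcal E$ over $y$ is at most
\[
Ch^2\|R\|^2+C\sup_{|z|\le2h}\big(\|R(\cdot+z)-R\|^2+\|W(\cdot+z)-W\|^2\big),
\]
which tends to zero. Choose an admissible $y_h$ with $\mathcal E(y_h)\to0$, and work with that translate.

On each link let $a_i$ be the mean of $R_i$, and let $\lambda_i^2$ and $\sigma_i^2$ be the means of $|R_i|^2$ and $|R_i-a_i|^2$. By Stokes' formula, $\curl_ha$ is the plaquette mean of $W$. Since $\mathcal E(y_h)\to0$ and $y_h\to0$,
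\begin{equation}\label{conv}
a\to R,\qquad\lambda_i\to|R_i|,\qquad\sigma\to0,\qquad\curl_ha\to W\qquad\text{in }L^2 .
\end{equation}

\emph{Step 2: sampling.} Let $U^0$ be the restriction of the translate to the sites. Then $U^0\to u$. Fix a link and omit its index. Its image has length at most $L=h\lambda$, and $G^0\le\lambda$ by Cauchy--Schwarz. For $s<t$ on the link,
\[
u(t)\bar u(s)=1+\int_s^tR(t')\,dt'+\int_s^t\!\int_s^{t'}R(t')R(t'')\,u(t'')\bar u(s)\,dt''\,dt' .
\]
Applied to the whole link, with $g=U_3^0\bar U_0^0$, this gives
\begin{equation}\label{hyp}
|g-1|\le L,\qquad|ha-\im g|\le L^2 .
\end{equation}
Next we apply it to the three bonds. We have $|u(t'')\bar u(s)-1|\le L$, while $\im(R(t')R(t''))=R(t')\times R(t'')$ has norm at most $|R(t')-a||R(t'')|+|a||R(t'')-a|$. Hence
\begin{equation}\label{err}
|A^0-a|\le2h\lambda\sigma+h^2\lambda^3 .
\end{equation}

\emph{Step 3: correction.} Take $a'$ from Lemma \ref{trunc}, and let $K=(\|\sigma\|+h)^{-1/4}$, so that $K\to\infty$. We keep the vertex values of $U^0$ and distinguish three kinds of links.
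\begin{itemize}
\item If $a'=a$ and $\lambda\le K$, we keep the sampled values. Then $G\le\lambda$, and (\ref{err}) gives $|A-a'|\le h(2K\sigma+hK^2\lambda)$.
\item If $a'=a$ and $\lambda>K$, then by (\ref{hyp}) Lemma \ref{link} applies with $\alpha=ha'$ and $L=h\lambda$. We put $U_m=V_mU_0$ for $m=1,2$. Then $A=a'$ and $G\le C\lambda$. These links contribute at most $C\sum_i\int_{\lambda_i>K}\lambda_i^2$ to $\|G\|^2$, and this tends to zero by (\ref{conv}).
\item If $a'\ne a$, we do the same with $L=2$, for which the hypotheses of Lemma \ref{link} always hold. Again $A=a'$. Each such link contributes at most $36h$ to $\|G\|^2$, and there are $o(1/h)$ of them.
\end{itemize}
The resulting field $U^h$ has $\limsup\|G\|^2\le\|R\|^2$. Moreover,
\[
\|X-\curl_ha\|=\|\curl_h(A-a')\|\le\frac Ch\|A-a'\|\le C\big(K\|\sigma\|+hK^2\|\lambda\|\big)\to0 .
\]
Thus $U^h\to u$ and $\limsup E_h(U^h)\le E(u)$. Lemma \ref{comp} gives the remaining assertions.
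\end{proof}

\paragraph{Quantization of the charge.}
It remains to rule out a loss of charge at small scales, or by spreading over $\R^3$.

\begin{lemma}\label{prof}
Let $h_n\to0$ and $E_{h_n}(U^n)\le\Lambda$. Along a subsequence there are at most countably many $u^j\in\F$, and vertices $x_n^j$, such that $U^n(x_n^j+\cdot)\to u^j$ and
\[
\sum_jE(u^j)\le\liminf E_{h_n}(U^n),\qquad Q_{h_n}(U^n)\to\sum_jB(u^j).
\]
Only finitely many $B(u^j)$ are nonzero. On the torus there is a single field $u^1$.
\end{lemma}

\begin{proof}
\emph{Small scales.} For $\theta\in L^2$ let $\tilde\theta=\frac18(1+\tau_1)(1+\tau_2)(1+\tau_3)\theta$. Then $(S\Delta\theta)_k=\tau_k^{-1}\Delta_k\tilde\theta$. Since $\sum_k\Delta_kX_k=0$, summation by parts gives $\la S\Delta\theta,X\ra=0$. Now
\[
\tau_jA_i-A_i=h\Delta_iA_j+h\sum_k\epsilon_{jik}X_k ,
\]
and for fixed $j$ the first term on the right is a gradient. Telescoping along a lattice path, we find for every lattice vector $z$ that
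\begin{equation}\label{shift}
|\la S(A(\cdot+z)-A),X\ra|\le\sqrt3\,|z|\,\|X\|^2 .
\end{equation}
Let $\eta_s\ge0$ be a smooth even mollifier supported in the ball of radius $s$. Let $J^n$ be the average of the shifts $SA^n(\cdot+z)$, $z\in h_n\Z^3$, with weights proportional to $\eta_s(z)$. As $\|X^n\|^2\le4\Lambda$, (\ref{shift}) implies
\begin{equation}\label{coarse}
|12\pi^2Q_{h_n}(U^n)-\la J^n,X^n\ra|\le7s\Lambda .
\end{equation}
Suppose that $U^n(y_n+\cdot)\to v$ for some vertices $y_n$. The weak convergence of the currents then gives $J^n(y_n+\cdot)\to\eta_s*R(v)$ locally uniformly. On the torus we thus have $\la J^n,X^n\ra\to\la\eta_s*R(v),W(v)\ra$, and the lemma follows on letting $s\to0$.

\emph{Large distances.} Let $\Omega=\R^3$. Suppose that $u^1,\dots,u^m$ have been chosen, where $m\ge0$. Let $\mu_m$ be the supremum of $\|R(v)\|$ over all limits $v$ of subsequences of $U^n(y_n+\cdot)$ for which $|y_n-x_n^j|\to\infty$ for all $j\le m$. If $\mu_m=0$, stop. Otherwise choose such a limit $u^{m+1}$ with $\|R(u^{m+1})\|\ge\mu_m/2$, call its centers $x_n^{m+1}$, and pass to its subsequence. If the process does not stop, take a diagonal subsequence.

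Semicontinuity on disjoint balls gives the energy inequality. Hence the process stops or $\mu_m\to0$. By (\ref{bog}), only finitely many degrees are nonzero.

Fix $s$ and $m$, and let $O_n^r$ be the complement of the balls of radius $r$ about $x_n^1,\dots,x_n^m$. Then
\[
\lim_{r\to\infty}\ \limsup_{n\to\infty}\ \sup_{O_n^r}|J^n|\le\|\eta_s\|\,\mu_m .
\]
Otherwise Lemma \ref{comp} would produce a limit $v$, of the kind allowed in the definition of $\mu_m$, with $|\eta_s*R(v)(0)|>\|\eta_s\|\mu_m$. This contradicts Cauchy--Schwarz.

On $O_n^r$ we combine this estimate with (\ref{L1}). On the balls, $J^n$ converges uniformly and $X^n$ converges weakly. Letting $n\to\infty$ and then $r\to\infty$, and using (\ref{coarse}), we obtain
\[
\limsup_n\Big|12\pi^2Q_{h_n}(U^n)-\sum_{j\le m}\la\eta_s*R(u^j),W(u^j)\ra\Big|\le7s\Lambda+C\Lambda\|\eta_s\|\mu_m .
\]
The $j$th term of the sum is at most $E(u^j)$ in absolute value. We may therefore include all $j$, which removes the last term, and then let $s\to0$ by dominated convergence.
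\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii) and (iv)]
Part (iii) follows from Lemma \ref{prof}, because each $B(u^j)$ is an integer. Part (ii) gives $\limsup M_h(B)\le M(B)$. Apply Lemma \ref{prof} to fields in $\Sigma_{h_n}(B)$ with energy $M_{h_n}(B)+o(1)$. The limit of their charges is an integer within $1/2$ of $B$, so
\begin{equation}\label{split}
\sum_jB(u^j)=B,\qquad\sum_jE(u^j)\le\liminf M_{h_n}(B).
\end{equation}
On the torus this proves (iv).

On $\R^3$ we also need $M(B'+B'')\le M(B')+M(B'')$, which follows from Skyrme's product ansatz. For $u',u''\in\F$, the field $u=u'\,u''(\cdot-z)$ has current $R'+u'R''(\cdot-z)\bar u'$. Its curl is $W'+u'W''(\cdot-z)\bar u'$ up to an error bounded by $C|R'||R''(\cdot-z)|$. The squared $L^2$ norm of this bound is an integrable function of $z$, so it tends to zero along some sequence $|z|\to\infty$. The inner products between primed and doubly primed terms also tend to zero. Hence $E(u)\to E(u')+E(u'')$ and $B(u)\to B(u')+B(u'')$. Degrees are integers, so the last limit is eventually an equality. This proves subadditivity, and (\ref{split}) now gives $\liminf M_h(B)\ge M(B)$.

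Finally, equality in (\ref{bog}) forces $\curl R=\pm2R$, and hence $-\nabla^2R=4R$. In $L^2(\R^3)$ this implies $R=0$. So for $B\neq0$ the fields in (\ref{split}) satisfy $\sum E(u^j)>12\pi^2|B|$, which gives the last assertion.
\end{proof}

\paragraph{Existence.}
From now on the charge $B$ is bound.

\begin{lemma}\label{near}
Let $h_n\to0$, $U^n\in\Sigma_{h_n}(B)$ and $\limsup E_{h_n}(U^n)\le M(B)$. After lattice translations, a subsequence satisfies $d(U^n,u)\to0$ for a continuum minimizer $u$ of degree $B$. The energy densities converge in $L^1$.
\end{lemma}

\begin{proof}
The fields of Lemma \ref{prof} satisfy $\sum B(u^j)=B$ and $\sum M(B(u^j))\le M(B)$. By (\ref{bind}), or trivially on the torus, exactly one of them has nonzero degree. It has degree $B$ and energy $M(B)$. Now apply the last part of Lemma \ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
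Part (ii) follows from Lemma \ref{near} and Theorem \ref{T1}(iv). For (i), there are $\delta_0,r,h_0>0$ such that for all $h<h_0$:
\begin{enumerate}
\item[(a)] every $U\in\Sigma_h(B)$ with $E_h(U)\le M(B)+\delta_0$ has, after a lattice translation, energy at most $1$ in the cells $C_x$ with $|x|>r$;
\item[(b)] every field with $E_h\le M(B)+\delta_0$ has charge within $1/4$ of an integer;
\item[(c)] $M_h(B)<M(B)+\delta_0$.
\end{enumerate}
Indeed, if (a) failed along a sequence with $\delta_0\to0$, $r\to\infty$ and $h\to0$, this would contradict the $L^1$ convergence in Lemma \ref{near}. After decreasing $h_0$, (b) and (c) follow from Theorem \ref{T1}.

Fix $h<h_0$, and take a minimizing sequence $U^k$ in $\Sigma_h(B)$, translated as in (a). A subsequence converges at every site to a field $U$. By Fatou's lemma $E_h(U)\le M_h(B)$, and $U$ also obeys the bound in (a).

Since $|SA\cdot X|\le|SA|^2+\frac14|X|^2$, the cells with $|x|>r+2h$ contribute at most $1/(12\pi^2)$ to the charge of $U^k$ or of $U$. The contribution of the finitely many other cells converges. By (b),
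\[
|Q_h(U)-B|\le\frac14+\frac2{12\pi^2}<\frac12 .
\]
Thus $U$ is a lattice skyrmion. Both terms of $E_h$ are lower semicontinuous and their sum converges, so $\|G^k\|\to\|G\|$. Together with the convergence at each site, this gives
\begin{equation}\label{minseq}
d_h(U^k,U)\to0 .
\end{equation}

For any lattice skyrmion $U$, consider the fields $e^{\xi}U$, where $\xi$ is an $\R^3$-valued $\ell^2$ function on the sites. Both $E_h$ and $Q_h$ are smooth functions of $\xi$. For small $\xi$ these fields remain in $\Sigma_h(B)$. So $\xi=0$ is an unconstrained local minimum of $E_h$, and (\ref{EL}) holds.
\end{proof}

\paragraph{Stability and dynamics.}
In the same coordinates, the linearized equation of motion is $\mathsf T\ddot\xi+\mathsf H\xi=0$. The operator $\mathsf T$ comes from $T_h$, and is bounded and uniformly positive on $\ell^2$. The Hessian $\mathsf H$ is bounded, and it is nonnegative because $U$ is a local minimum. For modes proportional to $e^{\nu t}$, the spectral values $\nu$ are those for which $-\nu^2$ lies in the spectrum of $\mathsf T^{-1/2}\mathsf H\mathsf T^{-1/2}\ge0$. They are purely imaginary, which proves Theorem \ref{T2}(iii).

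For the nonlinear motion $V(t)$, write $V(t)=e^{\xi(t)}V(t_0)$ with $\|\xi\|_{\ell^2}<1$. The Euler--Lagrange equations are then a smooth ordinary differential equation in $\ell^2$. Its bounds, and hence its local existence time, depend only on $h$ and on the conserved energy $T_h+E_h$. So the motion is global, and $Q_h(V(t))$ is continuous in $t$.

Suppose that $V(0)\in\Sigma_h(B)$ and $T_h+E_h\le M(B)+\delta_0$. By (b) the charge never reaches a half-integer. Hence $V(t)\in\Sigma_h(B)$ for all $t$, and $E_h(V(t))$ is at most the initial total energy.

If (iv) failed, there would be motions $V^k$ and times $t_k$ such that $V^k(t_k)$ is a minimizing sequence in $\Sigma_h(B)$ at distance at least $\varepsilon$ from all lattice skyrmions. This contradicts (\ref{minseq}). If (v) failed, the same construction with $h_k\to0$ would contradict Lemma \ref{near}. This completes the proof of Theorem \ref{T2}. \qed

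\medskip
In particular, (iv) applies to every sufficiently small $\ell^2$ perturbation of the position and velocity of a lattice skyrmion, whether symmetric or not.

\section{Conclusions}

We have given a fully three-dimensional discretization of the Skyrme model that keeps the Faddeev--Bogomolny bound, reproduces the least energy of every sector in the limit, and has stable skyrmions that converge to continuum ones. This answers the three-dimensional question of \cite{CIK}. Existence, stability and the approach to the continuum were observed there numerically for radial fields; here they are proved with no symmetry imposed.

The results have some limitations. The lattice charge is an integer only asymptotically, so at fixed $h$ the skyrmion is protected by a finite energy barrier. The proofs use compactness, and give neither a value of $h_0$ nor a rate of convergence. The limit field is a true minimizer of the Skyrme energy, but we do not address whether the minimizer of degree one is the hedgehog. On $\R^3$, Theorem \ref{T2} for $|B|\ge2$ depends on the continuum inequality (\ref{bind}). Quantitative estimates and an extension to $SU(3)$ are natural next problems.

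\end{document}
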